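# A short proof of the Berest–Chalykh theorems on quasi-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest and Chalykh proved that the quasi-invariants of a complex reflection group form a free module over the invariants, and that their ring of differential operators is simple and Morita equivalent to the Weyl algebra. We give elementary proofs of both theorems, for all groups and all multiplicities. Freeness follows from the pigeonhole principle on the set of irreducible representations and Cramer's rule. Simplicity then follows from Nakayama's lemma. Category $\mathcal O$, Hecke algebras, monodromy and shift operators are not used.

## 1. Introduction

### The theorems

Let $W\subset GL(V)$ be a finite complex reflection group. Put $S=\mathbb C[V]$ and $K=\mathbb C(V)$. For each reflection hyperplane $H=\ker\alpha_H$, the pointwise stabiliser $W_H$ is cyclic, of order $n_H$. Its primitive idempotents are

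$$e_{H,i}=\frac1{n_H}\sum_{w\in W_H}(\det w)^{-i}w,\qquad i\in\mathbb Z/n_H\mathbb Z .$$

A *multiplicity* is a family of integers $k=(k_{H,i})$ with $k_{wH,i}=k_{H,i}$ for all $w\in W$. Write $m_{H,i}=n_Hk_{H,i}$. When all $k_{H,i}\ge0$ and $k_{H,0}=0$, the space of *quasi-invariants* is

$$Q_k=\{f\in S:\ e_{H,-i}f\in\alpha_H^{m_{H,i}}S\ \text{ for all }H,i\}.$$

Let $\mathcal D(K)$ be the ring of differential operators with rational coefficients. Let $\mathcal D(Q_k)$ and $\mathcal D(V)$ be the subrings preserving $Q_k$ and $S$ respectively. Thus $\mathcal D(V)$ is the Weyl algebra. The main results of Berest and Chalykh [BC, Theorems 1.1 and 1.2] are the following.

**Theorem A.** *$Q_k$ is a free $S^W$-module of rank $|W|$.*

**Theorem B.** *$\mathcal D(Q_k)$ is a simple ring, Morita equivalent to $\mathcal D(V)$.*

### Previous proofs

Quasi-invariants of Coxeter groups were introduced by Chalykh and Veselov [CV]. Feigin and Veselov [FV] conjectured Theorem A for these groups, and proved it for dihedral groups with constant multiplicity. I know three proofs for general Coxeter groups.

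- Etingof and Ginzburg [EG] use the Baker–Akhiezer function, its bispectral symmetry, and its nonvanishing at the origin. The nonvanishing rests on [DJO].
- Garsia and Wallach [GW] give an argument that is elementary except for one deep input, the nondegeneracy of the fundamental bilinear form on $Q_k$.
- Berest, Etingof and Ginzburg [BEG] use category $\mathcal O$ for the rational Cherednik algebra, together with Hecke algebras. They also prove Theorem B.

For $G(m,p,n)$, both theorems were also obtained in unpublished notes of Stafford and Van den Bergh, as reported in [BC]. When $Q_k$ is a ring, Theorem B can be deduced from Theorem A by a theorem of Ben-Zvi and Nevins [BN], which uses Grothendieck duality and local cohomology.

For arbitrary $W$, the only proof I know is that of [BC], surveyed in [BC2]. Later work such as [AEFY] takes its conclusions as input. It rests on the semisimplicity of category $\mathcal O$ at integral $k$, obtained from the Knizhnik–Zamolodchikov (KZ) functor and the double centraliser theorem of [GGOR]. For Theorem B it also uses Ginzburg's theorem on primitive ideals [Gi].

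### What is new

The theorems are known, and the contribution is their proof. We keep the vector-valued quasi-invariants $\mathbf Q(\tau)$ of [BC] and reprove their two elementary properties (Lemmas 1 and 4). All the machinery just listed is replaced by two short arguments.

1. **A counting argument (Theorem 3).** For each irreducible $\tau$, choose an irreducible $\sigma\subset\mathbf Q(\tau)$ that is killed by the Dunkl operators and has the *largest* possible degree. Maximality makes $\tau\mapsto\sigma$ injective, hence a permutation. This permutation cannot decrease either of two numerical invariants, so it preserves both. The two resulting equalities show that a basis of $\sigma$ is an $S$-basis of $\mathbf Q(\tau)$.
2. **A Nakayama argument (Lemma 6),** which replaces the theory of primitive ideals.

Theorem A is proved in §§2–3, without using even the commutativity of the Dunkl operators. Theorem B is proved in §4. In §5 we recover the refined form of Theorem A given in [BC], including the additivity of KZ twists.

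Besides basic algebra and the representation theory of finite groups, we use only these textbook facts.

- $S$ is a free graded $S^W$-module of rank $|W|$. This is the classical Chevalley–Serre theorem [Bo, Ch. V, §5], which [BC] also uses.
- The Weyl algebra is simple [MR, Ch. 1].
- Two rings linked by a Morita context with both pairings surjective are Morita equivalent [MR, Ch. 3].

Several ingredients are borrowed. The use of the Euler operator follows Dunkl and Opdam [DO]. The link between singular vectors and KZ equations is familiar from the work of Dunkl and Opdam (see [DJO, O]). The determinant step is a form of Saito's criterion [Sa]. Further credits are given where they apply.

## 2. Vector-valued quasi-invariants

Except in statements about $Q_k$, we allow any integral multiplicity $k$.

Put $\delta=\prod_H\alpha_H$, and let $R=S[\delta^{-1}]$, a $\mathbb Z$-graded ring. Fix a positive multiple $N$ of $|W|$ with $N\ge|m_{H,i}|$ for all $H,i$. Since $W$ permutes the hyperplanes, $\Delta=\delta^N$ is $W$-invariant. Note that $\Delta S\subset Q_k\subset S$.

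Put

$$a_H=\sum_i m_{H,i}\,e_{H,i},\qquad z=\sum_Ha_H,\qquad e=\frac1{|W|}\sum_{w\in W}w .$$

We have $wa_Hw^{-1}=a_{wH}$, so $z$ is central in $\mathbb CW$. It acts on each $\sigma\in\operatorname{Irr}W$ by a scalar $c_\sigma$. Taking traces shows that $c_\sigma$ is rational.

Let $\tau$ be a finite-dimensional representation of $W$. The group acts diagonally on $K\otimes\tau$. For $a\in\mathbb CW$, we write $a\varphi$ for this diagonal action, and $\tau(a)\varphi$ for the action on the second factor alone. Let $\operatorname{ord}_H$ be the order of vanishing along $H$; for a vector, take the minimum over its components. Define

$$\mathbf Q(\tau)=\{\varphi\in R\otimes\tau:\ \operatorname{ord}_H\big(\tau(e_{H,i})\varphi\big)\ge m_{H,i}\ \text{ for all }H,i\}.$$

This is a graded, $W$-stable $S$-module, and it is additive in $\tau$. It lies between $\Delta S\otimes\tau$ and $\Delta^{-1}S\otimes\tau$. In particular, its degrees are bounded below.

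For $\xi\in V$, the *Dunkl operator* [DO] on $K\otimes\tau$ is

$$T_\xi=\partial_\xi-\sum_H\frac{\alpha_H(\xi)}{\alpha_H}\,a_H .$$

It lowers degrees by one. Let $x_j,\xi_j$ be dual bases of $V^*$ and $V$, and let $E=\sum_jx_j\partial_{\xi_j}$ be the Euler operator. For $w\in W$ and $x\in V^*$, the definition gives

$$wT_\xi=T_{w\xi}w,\qquad [T_\xi,x]=x(\xi)+\sum_H\alpha_H(\xi)\,r_H(x),\qquad E=\sum_jx_jT_{\xi_j}+z. \tag{1}$$

Here $r_H(x)=-\alpha_H^{-1}[a_H,x]$. This element lies in $\mathbb CW_H$, because for $w\in W_H$ we have $[w,x]=(w(x)-x)w$ and $w(x)-x\in\mathbb C\alpha_H$.

**Lemma 1.** *The operators $T_\xi$ preserve $\mathbf Q(\tau)$.*

*Proof.* They preserve $R\otimes\tau$, so it suffices to check the conditions at a fixed $H$. Let $O=\{f\in K:\operatorname{ord}_Hf\ge0\}$, and let $L\subset K\otimes\tau$ be the set of vectors satisfying the conditions at $H$. As an $O$-module, $L$ is generated by the vectors

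$$\psi=\alpha_H^{m_{H,i}}\otimes v,\qquad v\in e_{H,i}\tau .$$

Since $n_H$ divides $m_{H,i}$, the group $W_H$ acts on $\psi$ by $\det^i$. Hence $a_H\psi=m_{H,i}\psi$, and the operator $T'=\partial_\xi-\alpha_H(\xi)\alpha_H^{-1}a_H$ kills $\psi$.

For $f\in O$ and $w\in W_H$, both $\partial_\xi f$ and $(w(f)-f)/\alpha_H$ lie in $O$. So $T'(f\psi)=[T',f]\psi\in O\psi$, and $T'$ preserves $L$.

The other terms of $T_\xi$ are multiples of $\alpha_{H'}^{-1}a_{H'}$ with $H'\ne H$. They map $\mathbf Q(\tau)$ into $L$, because $\mathbf Q(\tau)$ is $W$-stable and $\alpha_{H'}^{-1}\in O$. ∎

From now on, a *submodule* of $\mathbf Q(\tau)$ means a graded subspace stable under $S$, $W$ and all the $T_\xi$.

## 3. Freeness

Let $\tau$ be irreducible. A *singular map* is a nonzero $W$-linear map $F:\sigma\to\mathbf Q(\tau)$, with $\sigma$ irreducible, whose image is killed by all the $T_\xi$. We regard $F$ as a $\dim\tau\times\dim\sigma$ matrix over $R$. It defines a $K$-linear map $K\otimes\sigma\to K\otimes\tau$ commuting with $W$. Put

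$$\omega^\sigma=\sum_H\sigma(a_H)\,\frac{d\alpha_H}{\alpha_H}.$$

**Lemma 2.** *Let $\tau$ be irreducible.*

*(a) The lowest-degree component of any nonzero submodule of $\mathbf Q(\tau)$ contains the image of a singular map.*

*(b) A singular map $F:\sigma\to\mathbf Q(\tau)$ satisfies $dF=F\omega^\sigma$ and is homogeneous of degree $c_\sigma$.*

*(c) The map $F:K\otimes\sigma\to K\otimes\tau$ is surjective.*

*Proof.* (a) This component is $W$-stable, and the $T_\xi$ kill it because they lower degrees. Take any irreducible summand.

(b) For $v\in\sigma$ we have $a_H(Fv)=F\sigma(a_H)v$. So the equations $T_\xi(Fv)=0$ say that $dF=F\omega^\sigma$. Contracting with the Euler field gives $EF=F\sigma(z)=c_\sigma F$.

(c) The image $C$ is a nonzero $K$-subspace of $K\otimes\tau$. It is stable under $W$ and, by (b), under all $\partial_\xi$. Take the basis of $C$ in reduced echelon form. Any derivative of a basis vector lies in $C$ and has zeros in all pivot positions, so it is zero. Thus $C$ is spanned by constant vectors. Hence $C\cap\tau$ is a nonzero subrepresentation of $\tau$, so it equals $\tau$. ∎

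We will use the following observation twice:

> $(*)$ If $\pi$ is a permutation of a finite set and $h$ is a real function on that set with $h\circ\pi\ge h$, then $h\circ\pi=h$.

Indeed, both functions have the same sum.

**Theorem 3.** *There is a permutation $\pi$ of $\operatorname{Irr}W$ such that, for every irreducible $\tau$:*

*(a) $\dim\pi(\tau)=\dim\tau$ and $c_{\pi(\tau)}=c_\tau$;*

*(b) some singular map $F_\tau:\pi(\tau)\to\mathbf Q(\tau)$ induces an isomorphism of $S$-modules $S\otimes\pi(\tau)\cong\mathbf Q(\tau)$;*

*(c) $\mathbf Q(\tau)$ has no nonzero proper submodule.*

*Proof.* By Lemma 2, singular maps into $\mathbf Q(\tau)$ exist, and their degrees lie in the finite set $\{c_\sigma\}$. For each $\tau$, choose one of **maximal degree** and call it $F_\tau:\pi(\tau)\to\mathbf Q(\tau)$.

*Step 1: $\pi$ is a permutation.* Suppose $\pi(\tau)=\pi(\tau')=\sigma$. Write $F=F_\tau$ and $F'=F_{\tau'}$; both have degree $c_\sigma$. The space

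$$\{(Fg,F'g):g\in S\otimes\sigma\}\subset\mathbf Q(\tau)\oplus\mathbf Q(\tau')$$

is generated over $S$ by a homogeneous, $W$-stable subspace killed by the $T_\xi$. Since $[T_\xi,x]\in\mathbb CW$ for $x\in V^*$, it is a submodule. Its intersection with the second summand,

$$M=\{F'g:\ g\in S\otimes\sigma,\ Fg=0\},$$

is therefore a submodule of $\mathbf Q(\tau')$.

The map $F$ is injective on the irreducible representation $\sigma$, so $M$ lives in degrees greater than $c_\sigma$. By Lemma 2(a) and the maximality of $\deg F'$, we get $M=0$.

Clearing denominators gives $\ker F\subset\ker F'$ in $K\otimes\sigma$. Since $F$ is surjective, $F'=GF$ for a nonzero $K$-linear map $G:K\otimes\tau\to K\otimes\tau'$ commuting with $W$. By Lemma 2(b),

$$(dG)F=dF'-G\,dF=F'\omega^\sigma-GF\omega^\sigma=0 .$$

So $dG=0$, and $G$ is a nonzero $W$-linear map $\tau\to\tau'$. Hence $\tau\cong\tau'$. Thus $\pi$ is injective, and so it is a permutation.

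*Step 2: $F_\tau$ is square.* Lemma 2(c) gives $\dim\pi(\tau)\ge\dim\tau$ for all $\tau$. By $(*)$, equality holds. So $F_\tau$ is a square matrix of size $d=\dim\tau$, and $\det F_\tau\ne0$.

*Step 3: its columns form a basis.* Put

$$J_\tau=\prod_H\alpha_H^{\operatorname{tr}\tau(a_H)},\qquad\text{so that}\qquad \deg J_\tau=\operatorname{tr}\tau(z)=d\,c_\tau .$$

For any $\varphi_1,\dots,\varphi_d\in\mathbf Q(\tau)$ we have

$$\det(\varphi_1,\dots,\varphi_d)\in J_\tau S. \tag{2}$$

To see this, fix $H$ and compute in a basis of $\tau$ consisting of $W_H$-eigenvectors. Each row belonging to $e_{H,i}\tau$ has order at least $m_{H,i}$ along $H$. So the determinant has order at least $\operatorname{tr}\tau(a_H)$. As it lies in $R$, this proves (2).

The determinant of $F_\tau$ is nonzero of degree $d\,c_{\pi(\tau)}$. So (2) gives $c_{\pi(\tau)}\ge c_\tau$ for all $\tau$. By $(*)$, equality holds, and $\det F_\tau$ is a nonzero constant times $J_\tau$.

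By Cramer's rule and (2), $F_\tau^{-1}\varphi$ now has polynomial entries for every $\varphi\in\mathbf Q(\tau)$. This proves (a) and (b).

*Step 4: submodules.* By Lemma 2(a) and maximality, the lowest degree of a nonzero submodule is at most $\deg F_\tau$. By (b), the submodule then meets the irreducible representation $F_\tau(\pi(\tau))$ nontrivially. So it contains this representation, which generates $\mathbf Q(\tau)$. ∎

Write $\mathbf Q=\mathbf Q(\mathbb CW)$, where $\mathbb CW$ is the left regular representation.

**Lemma 4.** *The map $f\mapsto\hat f=\sum_{w\in W}w(f)\otimes w$ is an isomorphism of graded $S^W$-modules $Q_k\to e\mathbf Q$.*

*Proof.* The invariant elements of $R\otimes\mathbb CW$ are exactly the $\hat f$ with $f\in R$, and $f$ is the coefficient of $1\in W$ in $\hat f$. Reindexing the sum gives

$$(1\otimes e_{H,i})\hat f=\sum_w e_{H,-i}w(f)\otimes w=\sum_w w\big(e_{w^{-1}H,-i}f\big)\otimes w .$$

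Since $k$ is $W$-invariant, $\hat f\in\mathbf Q$ if and only if $\operatorname{ord}_H(e_{H,-i}f)\ge m_{H,i}$ for all $H,i$. As $k\ge0$ and $\sum_ie_{H,i}=1$, these conditions force $f\in S$. So they say exactly that $f\in Q_k$. ∎

**Proof of Theorem A.** The module $\mathbf Q$ is a finite direct sum of modules $\mathbf Q(\tau)$ with $\tau$ irreducible. By Theorem 3 it is graded free of finite rank over $S$, hence over $S^W$. Its graded direct summand $e\mathbf Q\cong Q_k$ is therefore a finitely generated graded projective $S^W$-module, and so it is free. The rank is $|W|$ because $\Delta S\subset Q_k\subset S$. ∎

## 4. Differential operators

Let $\mathcal H\subset\operatorname{End}_{\mathbb C}(\mathbf Q)$ be the algebra generated by $S$, $W$ and the $T_\xi$. By (1), it contains $E$.

By Theorem 3, $\mathbf Q$ is freely generated over $S$ by a $W$-stable subspace killed by the $T_\xi$. This subspace is isomorphic to $\bigoplus_\tau\pi(\tau)^{\oplus\dim\tau}\cong\mathbb CW$. So there is $u\in\mathbf Q$ such that

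$$\text{the vectors } wu\ (w\in W)\text{ form an $S$-basis of }\mathbf Q\text{ and are killed by all }T_\xi. \tag{3}$$

The next fact is well known [DO]. For completeness we include the short argument of [EM].

**Lemma 5.** *The operators $T_\xi$ on $\mathbf Q$ commute.*

*Proof.* For $w\in W_H$ there is $v_w\in V$ with $w\eta-\eta=\alpha_H(\eta)v_w$ for all $\eta\in V$. Hence $[w,T_\eta]=\alpha_H(\eta)T_{v_w}w$. By (1), $[[T_\xi,x],T_\eta]$ is then symmetric in $\xi$ and $\eta$ for every $x\in V^*$. The Jacobi identity gives $[[T_\xi,T_\eta],x]=0$. So $[T_\xi,T_\eta]$ is $S$-linear, and it kills the basis (3). ∎

Thus $p(T)\in\mathcal H$ is defined for $p\in\operatorname{Sym}V$. By (1), $\mathcal H$ is spanned by the products $f\,w\,p(T)$ with $f\in S$, $w\in W$ and $p\in\operatorname{Sym}V$.

**Lemma 6.** *If a two-sided ideal $I\subset\mathcal H$ satisfies $I\mathbf Q=\mathbf Q$, then $I=\mathcal H$.*

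*Proof.* Since $\mathbf Q=\mathcal Hu$, we have $Iu=\mathbf Q$. Choose $h\in I$ with $(1-h)u=0$, and write

$$1-h=\sum_wf_w\,w+\sum_jh_jT_{\xi_j},\qquad f_w\in S,\ h_j\in\mathcal H .$$

Applying this to $u$ and using (3) shows that all $f_w$ vanish. Hence $M=\mathcal H/I$ satisfies $M=\sum_jMT_{\xi_j}$.

The commutative ring $S\otimes\operatorname{Sym}V$ acts on $M$ by $(f\otimes p)\cdot y=f\,y\,p(T)$. This module is finitely generated, by the image of $W$. We have just shown that $M=\mathfrak aM$, where $\mathfrak a$ is the ideal generated by $1\otimes V$. By Nakayama's lemma, some element of $1+\mathfrak a$ kills $M$. So, as operators on $M$,

$$1+q_1+\dots+q_r=0,\qquad q_j\in S\otimes\operatorname{Sym}^jV .$$

Let $\theta$ be right multiplication by $E$ on $M$. For $p\in\operatorname{Sym}^jV$ we have $p(T)E-Ep(T)=j\,p(T)$, so $[\theta,q_j]=j\,q_j$. The operators $1,q_1,\dots,q_r$ thus lie in distinct eigenspaces of $\operatorname{ad}\theta$. Their sum is zero, so each of them is zero. In particular $M=0$. ∎

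**Proof of Theorem B.**

*Step 1: $\Delta e$ generates the unit ideal of $\mathcal H$.* Let $\tau$ be irreducible. Choose a point of $V$ with trivial stabiliser, and a polynomial $f$ equal to $1$ there and to $0$ on the rest of its orbit. For $0\ne v\in\tau$, the invariant $e(f\otimes v)$ is nonzero at that point. Multiplying it by $\Delta$ shows that $e\mathbf Q(\tau)\ne0$.

By Theorem 3(c), the nonzero graded subspace $\Delta e\mathbf Q(\tau)$ generates $\mathbf Q(\tau)$. Hence $I=\mathcal H\Delta e\mathcal H$ satisfies $I\mathbf Q=\mathbf Q$, and Lemma 6 gives $1\in I$. Multiplying by $e$ on both sides, we obtain

$$e=\sum_j(eh_je)\,\Delta\,(eh'_je)\qquad\text{for some }h_j,h'_j\in\mathcal H. \tag{4}$$

*Step 2: $\Delta$ generates the unit ideal of $\mathcal D(Q_k)$.* Let $h\in\mathcal H$. Moving group elements to the right, write $ehe=\sum_wD_w\,w$, where the $D_w\in\mathcal D(K)$ act componentwise. On invariant vectors, $ehe$ acts as $D=\sum_wD_w$. Since $ehe$ preserves $e\mathbf Q$, taking the coefficient of $1\in W$ in Lemma 4 gives

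$$Df\in Q_k\quad\text{and}\quad ehe\,\hat f=\widehat{Df}\qquad\text{for all }f\in Q_k .$$

So (4) gives $1=\sum_jD_j\Delta D'_j$ on $Q_k$, with $D_j,D'_j\in\mathcal D(Q_k)$. This identity holds in $\mathcal D(K)$, since a differential operator vanishing on $\Delta S$ is zero.

*Step 3: simplicity.* Let $0\ne D\in\mathcal D(Q_k)$. From $\Delta S\subset Q_k\subset S$ we get

$$0\neq D\Delta\in\mathcal D(V)\qquad\text{and}\qquad\Delta\mathcal D(V)\subset\mathcal D(Q_k).$$

The Weyl algebra is simple, so $1=\sum_iX_iD\Delta Y_i$ for some $X_i,Y_i\in\mathcal D(V)$. Then $\Delta=\sum_i(\Delta X_i)D(\Delta Y_i)$ lies in the ideal of $\mathcal D(Q_k)$ generated by $D$. By Step 2, this ideal is the whole ring.

*Step 4: Morita equivalence.* This step is standard (compare [SS, BEG]). Put

$$P=\{D\in\mathcal D(K):D(S)\subset Q_k\},\qquad P'=\{D\in\mathcal D(K):D(Q_k)\subset S\}.$$

Under composition, these bimodules form a Morita context between $\mathcal D(Q_k)$ and $\mathcal D(V)$. We have $\Delta\in P$ and $1\in P'$, so the ideals $PP'\subset\mathcal D(Q_k)$ and $P'P\subset\mathcal D(V)$ are nonzero. Both rings are simple, so both pairings are surjective. ∎

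## 5. The refined statements

This section is not needed for Theorems A and B. It shows that the more precise versions in [BC] follow as well. We now display the dependence on $k$, writing $\mathbf Q_k(\tau)$, $\pi_k$, $F_{k,\tau}$, $c_\tau(k)$ and $\omega_k^\tau$. The last two are linear in $k$ and make sense for complex $k$.

The representation $\pi_k(\tau)$ is the lowest-degree component of $\mathbf Q_k(\tau)$. So it does not depend on any choices, and $\pi_0=\mathrm{id}$.

### KZ twists

Let $\sigma=\pi_k(\tau)$ and $F=F_{k,\tau}$. Lemma 2(b) gives $d(F^{-1})=-\omega_k^\sigma F^{-1}$. So $F^{-1}$ is a fundamental matrix of the KZ system

$$dy+\omega_k^\sigma y=0 .$$

All solutions are therefore rational, as Opdam showed [O], and $v\mapsto F^{-1}v$ identifies $\tau$ with the $W$-module of solutions. By definition, that module is the *KZ twist* $\mathrm{kz}_k(\sigma)$. Hence $\mathrm{kz}_k=\pi_k^{-1}$.

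The next statement is Opdam's conjecture, proved in [BC, Corollary 7.12]. The idea of using Zariski density comes from that proof.

**Proposition 7.** *For all integral multiplicities $k$ and $b$, we have $\pi_{k+b}=\pi_b\pi_k$. Hence $k\mapsto\mathrm{kz}_k$ is a homomorphism, and $\pi_k=\mathrm{kz}_{-k}$.*

*Proof.* Fix $b$ and $\tau\in\operatorname{Irr}W$. For $\sigma\in\operatorname{Irr}W$ and complex $k$, consider the equation

$$dG=G\,\omega^\sigma_{k+b}-\omega_k^\tau\,G \tag{5}$$

for a $K$-linear map $G:K\otimes\sigma\to K\otimes\tau$ commuting with $W$.

Suppose $k$ is integral, and put $\rho=\pi_k^{-1}(\tau)$. Then $G=F_{k,\rho}^{-1}F_{k+b,\rho}$ is a nonzero solution for $\sigma=\pi_{k+b}(\rho)$. It is homogeneous of degree $c_\rho(b)$. With $r=\max|n_Hb_{H,i}|$ we have $\delta^r\mathbf Q_{k+b}(\rho)\subset\mathbf Q_k(\rho)$, so $\delta^rG$ is polynomial. The entries of $G$ therefore lie in a finite-dimensional space $L\subset R$ that is independent of $k$.

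Let $Z_\sigma$ be the set of complex $k$ for which (5) has a nonzero solution with entries in $L$. It is defined by the vanishing of minors, so it is Zariski closed. The finitely many sets $Z_\sigma$ cover all integral $k$, hence the whole affine space of complex multiplicities. So one of them is the whole space. Fix this $\sigma$.

For any integral $k$, take a nonzero solution $G$ of (5), and put $\rho=\pi_k^{-1}(\tau)$ and $\rho'=\pi_{k+b}^{-1}(\sigma)$. By (5) and Lemma 2(b), the matrix $F_{k,\rho}\,G\,F_{k+b,\rho'}^{-1}$ is constant. It is thus a nonzero $W$-linear map $\rho'\to\rho$, so $\rho'\cong\rho$.

Therefore $\sigma=\pi_{k+b}\pi_k^{-1}(\tau)$ for every integral $k$. Taking $k=0$ gives $\sigma=\pi_b(\tau)$. ∎

### The decomposition of $Q_k$

Under Lemma 4, the action of $w\in W$ on $Q_k$ becomes right multiplication by $w^{-1}$ on $\mathbb CW=\bigoplus_\tau\tau\otimes\tau^*$. Theorem 3 and Proposition 7 then give

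$$Q_k\ \cong\ \bigoplus_{\tau\in\operatorname{Irr}W}e\mathbf Q_k(\tau)\otimes\tau^*\ \cong\ \bigoplus_{\tau\in\operatorname{Irr}W}\big(S\otimes\mathrm{kz}_{-k}(\tau)\big)^W\otimes\tau^* ,$$

where degrees in the last $\tau$-summand are raised by $c_\tau(k)$. The first isomorphism respects the actions of $e\mathcal He$ and $W$.

Moreover, $\mathbf Q_k(\tau)$ is freely generated over $S$ by a copy of $\mathrm{kz}_{-k}(\tau)$ killed by the Dunkl operators. It is therefore the standard module of the rational Cherednik algebra with that lowest weight. This recovers [BC, Proposition 7.13 and Theorem 8.2].

Since $\pi_k$ preserves $\dim\tau$ and $c_\tau(k)$, we also obtain the Hilbert series found in [BC], and earlier in [FeV, EG] for Coxeter groups:

$$\operatorname{Hilb}(Q_k,t)=\sum_{\tau\in\operatorname{Irr}W}(\dim\tau)\;t^{c_\tau(k)}\,\operatorname{Hilb}\big((S\otimes\tau)^W,t\big).$$

### The ring $A_k$

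Berest and Chalykh also consider the ring $A_k=\{p\in S:pQ_k\subset Q_k\}$. Both $A_k$ and $Q_k$ lie between $\Delta S$ and $S$, and differential operators extend uniquely to localisations. So our $\mathcal D(Q_k)$ is Grothendieck's ring of differential operators on the $A_k$-module $Q_k$, as in [BC].

Theorems A and B also hold for $A_k$, because $A_k=Q_{k'}$ for some $k'$. We recall the argument of [BC, Lemma 2.4].

Expand polynomials in powers of $\alpha_H$, with coefficients that are polynomials in the $W_H$-invariant linear forms. The conditions defining $Q_k$ at $H$ say that only exponents in

$$\Sigma_H=\bigcup_{0\le i<n_H}\big(i+m_{H,i}+n_H\mathbb Z_{\ge0}\big)$$

occur. The set $\Sigma_H'=\{r\ge0:r+\Sigma_H\subset\Sigma_H\}$ contains $0$ and all large integers, and it is stable under adding $n_H$. So it has the same form as $\Sigma_H$ for some multiplicity $k'$, and clearly $Q_{k'}\subset A_k$.

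Conversely, let $p\in A_k$ and $s\in\Sigma_H$. The polynomial $g=(\delta/\alpha_H)^N$ is $W_H$-invariant and prime to $\alpha_H$, and $\alpha_H^sg\in Q_k$. Thus $p\alpha_H^sg\in Q_k$, so $p\alpha_H^s$ satisfies the conditions at $H$. Hence all exponents occurring in $p$ lie in $\Sigma'_H$, and $p\in Q_{k'}$.

## References

[AEFY] T. Abe, N. Enomoto, M. Feigin, M. Yoshinaga, *Free reflection multiarrangements and quasi-invariants*, arXiv:2112.06738.

[BC] Yu. Berest, O. Chalykh, *Quasi-invariants of complex reflection groups*, Compos. Math. 147 (2011); arXiv:0912.4518. Numbering follows the arXiv version.

[BC2] Yu. Berest, O. Chalykh, *Dunkl operators and quasi-invariants of complex reflection groups*, arXiv:1203.1258.

[BEG] Yu. Berest, P. Etingof, V. Ginzburg, *Cherednik algebras and differential operators on quasi-invariants*, Duke Math. J. 118 (2003).

[BN] D. Ben-Zvi, T. Nevins, *Cusps and $\mathcal D$-modules*, J. Amer. Math. Soc. 17 (2004).

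[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.

[CV] O. Chalykh, A. Veselov, *Commutative rings of partial differential operators and Lie algebras*, Comm. Math. Phys. 126 (1990).

[DJO] C. Dunkl, M. de Jeu, E. Opdam, *Singular polynomials for finite reflection groups*, Trans. Amer. Math. Soc. 346 (1994).

[DO] C. Dunkl, E. Opdam, *Dunkl operators for complex reflection groups*, Proc. London Math. Soc. 86 (2003).

[EG] P. Etingof, V. Ginzburg, *On $m$-quasi-invariants of a Coxeter group*, Mosc. Math. J. 2 (2002).

[EM] P. Etingof, X. Ma, *Lecture notes on Cherednik algebras*, arXiv:1001.0432.

[FV] M. Feigin, A. Veselov, *Quasi-invariants of Coxeter groups and $m$-harmonic polynomials*, Int. Math. Res. Not. (2002).

[FeV] G. Felder, A. Veselov, *Action of Coxeter groups on $m$-harmonic polynomials and Knizhnik–Zamolodchikov equations*, Mosc. Math. J. 3 (2003).

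[GW] A. Garsia, N. Wallach, *Some new applications of orbit harmonics*, Sém. Lothar. Combin. 50 (2005), B50j.

[Gi] V. Ginzburg, *On primitive ideals*, Selecta Math. 9 (2003).

[GGOR] V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, *On the category $\mathcal O$ for rational Cherednik algebras*, Invent. Math. 154 (2003).

[MR] J. McConnell, J. Robson, *Noncommutative Noetherian Rings*, Wiley, 1987.

[O] E. Opdam, *Complex reflection groups and fake degrees*, arXiv:math/9808026.

[Sa] K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

[SS] S. P. Smith, J. T. Stafford, *Differential operators on an affine curve*, Proc. London Math. Soc. 56 (1988).
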